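# The logarithmic bipartite fidelity of the massive XYZ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infinite XYZ spin chain is studied throughout its massive regime. It is cut into two halves, with a longitudinal magnetic field at the cut. An exact formula for the overlap of the ground states before and after the cut is proved. It shows that the logarithmic bipartite fidelity equals $\frac18\ln\xi$ up to a uniformly bounded error, where $\xi$ is the scale of the correlation length. This is the law conjectured by Weston, with central charge one. The constant term is evaluated as a function of the anisotropy and of the ratio between the boundary and bulk perturbations.

## 1 Introduction and results

Cutting a spin chain changes its ground state. Dubail and Stéphan [1] proposed to measure this change by the *logarithmic bipartite fidelity* (LBF), which is minus the logarithm of the squared overlap of the ground states before and after the cut. For critical chains, conformal field theory (CFT) predicts its growth with the system size. Hagendorf and Parez [2] confirmed this prediction for the open XXZ chain at $\Delta=-\frac12$. They left the off-critical case as an open problem, asking for the sub-leading terms and for a description by massive field theory. As starting points they suggested the XY chain and the supersymmetric XYZ chain.

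The closest earlier work is by Weston [3,4]. He derived a product formula for the LBF of the antiferromagnetic XXZ chain, assuming the vertex-operator description of its ground states [5]. He conjectured that the LBF of a perturbed CFT with central charge $c$ grows like $\frac c8\ln\xi$. His calculation relies on a bosonisation that is special to the XXZ chain.

In this article, we compute the LBF of the general XYZ chain, without any such assumption. The Hamiltonian is
$$H=-\frac12\sum_{j\in\mathbb Z}\sum_{a=1}^3J_a\sigma^a_j\sigma^a_{j+1},\qquad J_1=\mu+\nu,\quad J_2=\nu-\mu,\quad J_3=\sqrt{(1+\mu^2)(1+\nu^2)},$$
where $\mu>0$, $\nu\geqslant0$ and $k=\mu\nu<1$. Up to a scale factor and rotations of the spins, this covers every XYZ chain in which one coupling is strictly largest in modulus, except the XXZ ferromagnet. The antiferromagnetic XXZ chain is $\nu=0$. Since $J_3^2-J_1^2=(1-k)^2$, the chain becomes a critical XXZ chain as $k\to1$. After the cut, the right half has the Hamiltonian
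$$H_R=-\frac12\sum_{j\geqslant1}\sum_{a=1}^3J_a\sigma^a_j\sigma^a_{j+1}-\frac h2\sigma_1^3,\qquad h\geqslant0.$$
The Hamiltonian $H_L$ of the sites $j\leqslant0$ is its mirror image.

### The ground states

Like Weston, we work directly with infinite chains. We show in Section 2 that every limit of ground states of periodic chains is a mixture of two pure states, exchanged by the spin flip. Let $\omega$ be the one that is continuously connected to the state with all spins up at $\mu=\nu=0$. It is represented by a unit vector $\Omega\in\mathcal H_L\otimes\mathcal H_R$, and the observables of each half act irreducibly on the corresponding factor.

A unit vector $B_R\in\mathcal H_R$ is a *ground-state vector* of $H_R$ if $\langle B_R|A^*[H_R,A]|B_R\rangle\geqslant0$ for all local $A$. We define $B_L$ similarly. The LBF is
$$\mathcal F=-\ln|\langle\Omega|B_L\otimes B_R\rangle|^2 .$$

### Exact results

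We use Jacobi's functions of modulus $k$, with quarter periods $K,K'$. Define $\eta=\mathrm i\lambda$, with $0<\lambda<K'$, by $\operatorname{sn}\eta=\mathrm i/\mu$, and set
$$\varepsilon=\frac{\pi\lambda}{K},\qquad x=\mathrm e^{-\varepsilon/2},\qquad p=\mathrm e^{-\pi(K'-\lambda)/2K},\qquad q=x^2p^2 .$$
There is a point $\beta$ on the polygonal path from $0$ through $-\mathrm iK'/2$ and $K-\mathrm iK'/2$ to $K$ such that $\operatorname{cn}\beta\operatorname{dn}\beta/\operatorname{sn}\beta=\mathrm ih$. We set $r=\mathrm e^{-\mathrm i\pi\beta/K}$. Thus $r=-1$ for $h=0$. For $\nu=0$, we have $p=q=0$ and $r=(h-1)/(h+1)$. Finally, let
$$\varpi_n=r^n+(q/r)^n,\qquad \mathcal D_n=(1+x^{2n})(1+p^{2n})(1+q^n).$$
The numbers $\varpi_n$ are real, and $|\varpi_n|\leqslant1+q^n$.

**Theorem 1.1.** *For all $\mu>0$, $\nu\geqslant0$, $\mu\nu<1$ and $h\geqslant0$, the Hamiltonians $H_L$ and $H_R$ have ground-state vectors, unique up to a phase, and*
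$$\mathcal F=\sum_{n=1}^\infty\frac1n\left(\frac1{2\sinh n\varepsilon}+\frac{1+4\sinh\frac{n\varepsilon}2\,\sinh\frac{3n\varepsilon}2\;\varpi_n^2/\mathcal D_n}{2\cosh n\varepsilon\,\sinh2n\varepsilon}\right).\tag{1.1}$$

For $\nu=h=0$, this reduces to the formula of [4]. For $\nu>0$, we have not found the formula in the literature, even as a conjecture.

We deduce it from the partition function $Z$ of a wedge of arbitrary angle (Theorem 4.3). A difference equation gives the dependence of $Z$ on the boundary fields. It leaves an unknown function of the angle, and this function carries the central charge. The main new step is to determine it. We do so with a free-field realisation of the twisted deformed Virasoro algebra, which applies when the angle and the two fields satisfy one constraint.

### Asymptotic series

We set $\xi=\mathrm e^{\pi^2/\varepsilon}$. Near criticality, this is proportional to the correlation length found in [6]. We use this fact only to interpret the next theorem.

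**Theorem 1.2.** *(i) The difference $\mathcal F-\frac18\ln\xi$ is bounded uniformly in $\mu,\nu$ and $h$.*

*(ii) Fix $0<\gamma<\pi$ and $\vartheta\in[0,\infty)\cup\mathrm i[0,\pi/2]$. Let $k\to1$ with $J_2/J_1=-\cos\gamma$ and $h=(1-k)\cosh\vartheta$. Then there is $c'>0$ such that*
$$\mathcal F=\frac18\ln\xi-\frac34\ln2-\frac{\mathrm G}\pi+\int_0^\infty\frac{\mathrm du}u\,\frac{\sinh\gamma u\,\sinh3\gamma u\,\cos^2(2\vartheta u)}{\cosh\gamma u\,\cosh2\gamma u\,\sinh4\gamma u\,\cosh\pi u\,\cosh(\pi-\gamma)u}+O(\xi^{-c'}),$$
*where $\mathrm G$ is Catalan's constant.*

### Outline

In Section 2, we construct vertex operators on $\mathcal H_R$. Their properties are those expected from corner transfer matrices [7,8], and we derive them from the Hamiltonian. (For related rigorous work on the six-vertex model, see [9].) In Section 3, we construct a boundary state and find how $Z$ depends on the fields. We complete the evaluation of $Z$ and prove Theorem 1.1 in Section 4. Section 5 contains the proof of Theorem 1.2 and the comparison with field theory. We conclude in Section 6.

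## 2 The half-infinite chain

We first analyse the transfer matrix of a ring and its thermodynamic limit. We then use this limit to construct the vertex operators.

### 2.1 Notations

We write $\zeta=\mathrm e^{\mathrm i\pi t/2K}$ and $z=\zeta^2$. If $F(t)$ is a function of $t$, then $F[\zeta]$ denotes the same function in terms of $\zeta$. In a formula with an index $n$, we abbreviate
$$X=x^n,\qquad P=p^n,\qquad Q=q^n=X^2P^2,$$
and $\theta_n$ equals $1$ for even $n$ and $0$ for odd $n$. Sums over $n$ run over $n\geqslant1$ unless stated otherwise. The exponentials of series below are infinite products, and we continue them meromorphically.

#### The $\check R$-matrix

We use Baxter's eight-vertex matrix [7], with one of the two spins flipped:
$$\check R(t)=\frac1{\kappa(t)}\begin{pmatrix}1&0&0&\mathsf b\\0&\mathsf a&\mathsf d&0\\0&\mathsf d&\mathsf a&0\\\mathsf b&0&0&1\end{pmatrix},\qquad \mathsf a=\frac{\operatorname{sn}(\eta-t)}{\operatorname{sn}\eta},\quad\mathsf b=\frac{\operatorname{sn}t}{\operatorname{sn}\eta},\quad\mathsf d=-k\operatorname{sn}t\,\operatorname{sn}(\eta-t),$$
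$$\ln\kappa(t)=\sum_n\frac{X^2(1-P^2)^2(1+X^2-z^n-X^2z^{-n})}{n(1-Q^2)(1+X^2)} .\tag{2.1}$$
It is analytic for $0\leqslant\operatorname{Im}t\leqslant\lambda$, unitary for real $t$, and obeys the braid Yang–Baxter equation. Moreover, $\check R(t)\check R(-t)=1$, $\check R(0)=1$, and $\check R'(0)=-\frac{\mathrm i}2\sum_aJ_a\sigma^a\otimes\sigma^a+\text{const}$. Let $R$ be the product of $\check R$ and the permutation of the two factors. Then
$$R(\eta-t)=R(t)^{\mathrm t_1}=R(t)^{\mathrm t_2},\qquad R(t+2K)=\sigma_1^3R(t)\sigma_1^3 ,\tag{2.2}$$
where $\mathrm t_j$ denotes partial transposition. The product formula for $\operatorname{sn}$ gives the eigenvalues of $\check R$ as
$$\frac{1\pm\mathsf b}\kappa=\frac{\mathsf e(\pm\zeta)}{\mathsf e(\pm1/\zeta)},\qquad\frac{\mathsf a\pm\mathsf d}\kappa=\zeta\frac{\mathsf o(\pm\zeta)}{\mathsf o(\pm1/\zeta)}.\tag{2.3}$$
Here $\mathsf e(\zeta)=\exp\sum_ne_n\zeta^n/n$ and $\mathsf o(\zeta)=\exp\sum_no_n\zeta^n/n$, with
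$$e_n=-\frac{X(1-P^2)}{1-Q},\quad o_n=-\frac{P(1-X^2)}{1-Q}\quad(n\text{ odd}),$$
$$e_n=\frac{X(1-X)(1-P)^2}{(1+X)(1-Q)},\quad o_n=e_n+\frac{X+P}{1+XP}\quad(n\text{ even}).$$

We also use the functions
$$g_1=\frac{1-k\operatorname{sn}^2}{\operatorname{sn}},\qquad g_2=\frac{1+k\operatorname{sn}^2}{\operatorname{sn}},\qquad g_3=\frac{\operatorname{cn}\operatorname{dn}}{\operatorname{sn}}.$$
The function $\mathcal P=g_a^2+J_a^2$ does not depend on $a$, and has the periods $2K$ and $\mathrm iK'$. For $\{a,b,c\}=\{1,2,3\}$, we have $g_a'=-g_bg_c$ and the addition formulas
$$g_a(u)g_b(v)=g_a(u-v)g_c(v)-g_b(u-v)g_c(u),\tag{2.4}$$
$$\frac{g_3(u)-g_3(v)}{g_3(u)+g_3(v)}=\frac{\operatorname{sn}(v-u)}{\operatorname{sn}(v+u)}.\tag{2.5}$$

### 2.2 The periodic chain

In this subsection we include $\mu=0$ by continuity. All constants are uniform on compact subsets of $\{\mu,\nu\geqslant0,\ \mu\nu<1\}$.

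Comparing the eigenvalues of $\check R$, one finds
$$R_{01}\sigma_0^aR_{01}^{-1}=\mathcal P^{-1}\sigma_1^a\,(g_b+\mathrm iJ_b\sigma_0^b\sigma_1^b)(g_c+\mathrm iJ_c\sigma_0^c\sigma_1^c).$$
The coefficient of $\sigma_0^b$ in this expression is $L_{ab}=\sigma_1^a\ell_{ab}\sigma_1^b$, where
$$\ell_{aa}=J_bJ_c/\mathcal P,\qquad\ell_{ab}=\mathrm iJ_bg_c/\mathcal P\quad(a\ne b).$$
Let $\mathbf L_N$ be the product of the $3\times3$ matrices $L$ for the sites $1,\dots,N$, and let $M=R_{0N}\cdots R_{01}$. Then $M\sigma_0^aM^{-1}$ is the sum of $\sum_b\sigma_0^b(\mathbf L_N)_{ab}$ and an operator that acts trivially on the space $0$. The next lemma is a forgetfulness property in the sense of [10].

**Lemma 2.1.** *There are $\delta>0$ and $\varrho<1$ such that $\|\mathbf L_N(t)\|=O(\varrho^N)$ for $|\operatorname{Im}t|\leqslant\delta$. If $\mu$ and $\nu$ are small enough, $\delta$ may be taken as large as we wish.*

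*Proof.* The norm is submultiplicative in $N$, and is continuous in $t,\mu,\nu$. By compactness, it suffices to show that $\mathbf L_N(t)\to0$ for each real $t$ and fixed parameters. The last statement holds because $\mathbf L_2=0$ for all complex $t$ at $\mu=\nu=0$.

If $J_2=0$, the matrix $(|\ell_{ab}|)$ is block triangular, and its spectral radius is $(J_1J_3/\mathcal P)^{1/2}<1$.

Now let $J_2\neq0$. Set $j_a=|J_a|$, $\mathsf s=\operatorname{sgn}J_2$, $\lambda_*=\min(\lambda,K'-\lambda)$ and $\eta_*=-\mathrm i\mathsf s\lambda_*$. Then $g_a(\eta_*)=\mathrm i\mathsf sj_a$. After conjugation by $\operatorname{diag}(\sqrt{j_a})$ and sign changes of the columns, $\mathcal P\ell$ has diagonal entries $j_bj_c$ and off-diagonal entries $\mathrm i\mathsf s\sqrt{j_aj_b}\,g_c$.

Suppose that $t-\bar t=\eta_*$. The rows of this matrix are orthogonal by (2.4). They have norm $|\mathcal P(t)|$, because
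$$j_b^2j_c^2+j_aj_b\,g_c(u)g_c(u-\eta_*)+j_aj_c\,g_b(u)g_b(u-\eta_*)=\mathcal P(u)\mathcal P(u-\eta_*).$$
Indeed, both sides are elliptic, with simple poles at $0$ and $\eta_*$ and with residue $-2\mathrm i\mathsf sj_1j_2j_3$ at $0$. Both vanish at $u=-\eta_*$, since (2.4) gives $(g_b+g_c)(2\eta_*)=(g_bg_c/g_a)(\eta_*)$.

Hence $\mathbf L_N$ is bounded on this line, uniformly in $N$. The same holds on the conjugate line, because $L_{ab}(\bar t)=L_{ab}(t)^*$. Between the two lines, $\mathbf L_N$ is analytic and periodic, with a zero of order $N$ at $t=0$. The maximum principle gives $\|\mathbf L_N(t)\|\leqslant C|\tanh(\pi t/2\lambda_*)|^N$. ∎

The transfer matrices $\mathsf T(t)=\operatorname{tr}_0M(t)$ commute and have period $2K$. By (2.2), $\mathsf T(t)^*=\mathsf T(\eta+\bar t)$. The matrix $\mathsf T(0)$ is the translation, and $\mathsf T(0)^{-1}\mathsf T'(0)=\mathrm i(H_N-Ne)$, where $H_N$ is the Hamiltonian of the ring and $e$ is a constant.

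**Proposition 2.2.** *For large $N$, the two lowest eigenvalues of $H_N$ are separated from the others by a gap that is uniform in $N$. Let $\Pi$ be the projection onto their eigenspace. For $0\leqslant\operatorname{Im}t\leqslant\lambda$, we have*
$$\|\mathsf T(t)\|\leqslant1+O(\varrho^N),\qquad(\mathsf T(t)-1)\Pi=O(\varrho^N).$$
*Moreover, $\|\mathsf T(\eta/2)(1-\Pi)\|\leqslant\varrho_0$ for large $N$, where $\varrho_0\to0$ as $\mu,\nu\to0$.*

*Proof.* For $|\operatorname{Im}t|\leqslant\delta$, we have
$$\mathsf T(t)\mathsf T(\bar t)^*=\operatorname{tr}_0M\,\operatorname{tr}_0M^{-1}=1+\tfrac12\sum_a\operatorname{tr}_0\left(\sigma_0^aM\sigma_0^aM^{-1}\right)=1+O(\varrho^N).$$
So each joint eigenvalue $\Lambda(t)$ has modulus $1+O(\varrho^N)$ on both edges of the strip $0\leqslant\operatorname{Im}t\leqslant\lambda$. This gives the bound on $\|\mathsf T\|$.

The function $v=-\ln|\Lambda|$ is harmonic for $|\operatorname{Im}t|\leqslant\delta$. Up to $O(\varrho^N)$, it is odd under $t\mapsto\bar t$ and non-negative in the upper half of this strip. Let $m$ be the winding number of $\Lambda$ along $[0,2K]$, and let $E$ be the energy. The Cauchy–Riemann equations show that the mean of $v$ at height $y$ is $\pi my/K+O(\varrho^N)$, and that $E-Ne=\partial_yv(0)$.

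Poisson's formula expresses $\partial_yv(0)$, up to $O(\varrho^N)$, as the integral of $v(\cdot+\mathrm i\delta)$ against a kernel that lies between two positive constants. Hence $m\geqslant0$ and $E-Ne\geqslant cm-O(\varrho^N)$, with $c>0$. If $m=0$, the same formula gives $v=O(\varrho^N)$ for $|\operatorname{Im}t|\leqslant\delta/2$. In that case $E-Ne=O(\varrho^N)$, and $\Lambda(t)=\Lambda(0)+O(\varrho^N)$ for real $t$.

The numbers $m$ are the eigenvalues of $\frac1{2\pi\mathrm i}\int_0^{2K}\mathsf T^{-1}\mathsf T'\,\mathrm dt$, which is continuous in $\mu,\nu$. At $\mu=\nu=0$, the number $2m$ counts antiparallel neighbouring spins. Hence exactly two eigenvectors have $m=0$. They have $\Lambda(0)=1$, again by continuity. For them, $\Lambda=1+O(\varrho^N)$ on both edges, and hence in the whole strip.

Finally, let $m\geqslant1$ and let $\delta$ be large. Harnack's inequality gives $v\geqslant c\delta$ at height $\delta/2$, with an absolute constant $c>0$. The same bound holds at height $\lambda-\delta/2$. Hence $|\Lambda(\eta/2)|\leqslant\mathrm e^{-c\delta}$. ∎

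### 2.3 The infinite chain

We use the following results of [11, Proposition 2.4 and Sections 4, 5]. Consider a smooth path of nearest-neighbour Hamiltonians, and a spectral projection that is isolated by a gap uniform in $N$. Then this projection is transported by a unitary flow. The generator of the flow has the symmetries of the Hamiltonian, and its terms decay faster than any power of their diameter, uniformly in $N$. The flow converges to automorphisms of the quasi-local algebra. The proofs rest on Lieb–Robinson bounds and apply equally to rings.

We apply this to a path starting at $\mu=\nu=0$. The two polarised vectors are transported to an orthonormal basis $\psi_N^\pm$ of the range of $\Pi$. The states defined by $\psi_N=\psi_N^+$ converge to a pure state $\omega$. It is invariant under translations and under the parity $\prod_j\sigma_j^3$. Quasi-locality gives $\langle\psi_N^-|A|\psi_N^+\rangle\to0$ for local $A$, so
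$$\Pi A\psi_N-\omega(A)\psi_N\to0.\tag{2.6}$$
In particular, limits of ground states of rings are mixtures of $\omega$ and its spin flip.

The terms of the generator that cross the cut have a norm-convergent sum. In the interaction picture, the flow is therefore a product of flows on the two halves, followed by conjugation with a norm-continuous unitary (as in [12]). Hence, along the path, $\omega$ is represented on a fixed space $\mathcal H_L\otimes\mathcal H_R$, where $\Omega$ and the local observables are norm-continuous.

Let $\mathcal A_R$ be the quasi-local algebra of the sites $j\geqslant1$, and let $\operatorname{sh}$ be the shift $j\mapsto j+1$. For real $t$, Lemma 2.1 shows that
$$\hat\chi_t(A)=\lim_{n\to\infty}\check R_{n,n+1}(t)\cdots\check R_{12}(t)\,A\,\check R_{12}(t)^{-1}\cdots\check R_{n,n+1}(t)^{-1}$$
exists on $\mathcal A_R$. Set $\chi_t=\hat\chi_t\circ\operatorname{sh}$, and extend it to the whole chain by translation covariance. If we start the product $M$ at the left end of the support of $A$, the lemma gives
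$$\mathsf T(t)A=\chi_t(A)\mathsf T(t)+O(\varrho^N),\tag{2.7}$$
where $\chi_t(A)$ is truncated to $N$ sites. The mirror image of this relation holds for $\mathsf T(t)^*$.

**Proposition 2.3.** *There is a family of contractions $W(t)$ on $\mathcal H_L\otimes\mathcal H_R$, weakly continuous for $0\leqslant\operatorname{Im}t\leqslant\lambda$ and analytic inside this strip, with the following properties.*

- *For real $t$, $W(t)$ is unitary, $W(t)A\Omega=\chi_t(A)\Omega$, and $W(t+\eta)=W(t)^*$.*
- *The restriction of $W(\eta/2)$ to $\Omega^\perp$ has norm at most $\varrho_0$.*

*Proof.* For local $A,C$, the functions $\langle C\psi_N|\mathsf T(t)|A\psi_N\rangle$ converge uniformly on both edges of the strip, by (2.7), its mirror image and Proposition 2.2. Hence they converge in the whole strip, and the limit defines $W(t)$. For real $t$, the same relations show that $W(t)$ and $W(t)^*$ are isometries. The last claim follows from (2.6). ∎

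### 2.4 Vertex operators

Let $\rho$ be the reduced density matrix of $\Omega$ on $\mathcal H_R$. The shift is implemented by $U=W(0)$, so it extends to all bounded operators on $\mathcal H_R$. Hence there is a unitary operator
$$\Phi=\sum_{\epsilon=\uparrow,\downarrow}|\epsilon\rangle\otimes\Phi_\epsilon:\ \mathcal H_R\to\mathbb C^2\otimes\mathcal H_R\qquad\text{with}\qquad\Phi^*(A\otimes C)\Phi=A_1\operatorname{sh}(C).$$
It is unique up to a phase.

**Proposition 2.4.** *We have $\rho=x^{2D}/\operatorname{tr}x^{2D}$, where the eigenvalues of $D$ are non-negative integers and the lowest one is $0$. The operators $\Phi[\zeta]=\zeta^D\Phi\zeta^{-D}$ are bounded and strongly continuous for $1\leqslant|\zeta|\leqslant1/x$, and analytic inside this annulus. For a suitable phase of $\Phi$,*
$$(1\otimes\Phi(t_1))\Phi(t_2)=\check R(t_1-t_2)\,(1\otimes\Phi(t_2))\Phi(t_1),\tag{2.8}$$
$$\Phi_\epsilon[\zeta]^*=\Phi_\epsilon[1/(x\bar\zeta)],\qquad\Phi[-\zeta]=\pm\sigma^3\Phi[\zeta].\tag{2.9}$$
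*For real $t$, the unitary $\Gamma_t=\Phi(t)^*\Phi$ implements $\hat\chi_t$.*

*Furthermore, $\mathcal H_L\otimes\mathcal H_R$ can be identified with the space of Hilbert–Schmidt operators $Y$ on $\mathcal H_R$, so that $\Omega=\rho^{1/2}$ and*
$$W(t)Y=\sum_\epsilon\Phi_\epsilon(t-\eta)\,Y\,\Phi_\epsilon(t-\eta).\tag{2.10}$$
*An observable of the left half acts as right multiplication by the transpose of its mirror image.*

*Proof. Step 1: the modular flow.* The closure of $\mathcal A_R\Omega$ is invariant under $W(t)$ for real $t$. By analyticity, it is invariant under $W(\eta)=U^*$. Hence it is the whole space, and the same holds for the left half. So $\rho$ is injective, and the Schmidt decomposition gives the identification with $\Omega=\rho^{1/2}$.

We follow Florig's proof of Borchers' theorem [13]. The analogy between modular operators and corner transfer matrices is discussed in [14]. Let $\Delta^uY=\rho^uY\rho^{-u}$. For real $t$ and bounded self-adjoint $A,C$, consider
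$$F(u)=\left\langle\Delta^{-\mathrm i\bar u}(\rho^{1/2}C)\,\middle|\,W(t+2\lambda u)\,\Delta^{-\mathrm iu}(A\rho^{1/2})\right\rangle,\qquad0\leqslant\operatorname{Im}u\leqslant\tfrac12.$$
This function is bounded and analytic. For real $u$, the unitary $\Delta^{\mathrm iu}W(t+2\lambda u)\Delta^{-\mathrm iu}$ fixes $\Omega$ and conjugates left multiplications into left multiplications. Thus $F(u)=\operatorname{tr}C\rho^{1/2}A'\rho^{1/2}$ and $F(u+\frac{\mathrm i}2)=\operatorname{tr}C'\rho^{1/2}A\rho^{1/2}$, with self-adjoint $A',C'$. Being real on both edges, $F$ is constant. Therefore
$$W(2\lambda u)=\Delta^{-\mathrm iu}U\Delta^{\mathrm iu},\qquad(UY)^*=U^*(Y^*).\tag{2.11}$$
For real $t$, define $\Phi(t)=\rho^{-\mathrm it/2\lambda}\Phi\rho^{\mathrm it/2\lambda}$. By (2.11), conjugation by $\Gamma_t$ agrees with $\hat\chi_t$ on the sites $j\geqslant2$.

*Step 2: the exchange relation.* The commutant of these sites is the algebra of site $1$. Hence $\Gamma_tu_t$ implements $\hat\chi_t$ for some unitary $u_t$ on site $1$. By parity and continuity, we may take $u_t=\mathrm e^{\mathrm i\varphi_t\sigma^3}$ with $\varphi_0=0$. The definition of $\hat\chi_t$ gives
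$$\Gamma_tu_t=c(t)\operatorname{sh}(\Gamma_tu_t)\,\check R_{12}(t),\tag{2.12}$$
with a phase $c(t)$. This is (2.8) for real arguments, with $\check R$ replaced by $\hat R(t)=c(t)(1\otimes u_t)\check R(t)(u_t^{-1}\otimes1)$.

Exchanging twice yields $\hat R(t)\hat R(-t)=1$. Since $\mathsf b\ne0$ for almost all $t$, the block of parallel spins forces $\varphi_t=\varphi_{-t}$. Since $\mathsf a\neq0$, the other block forces $\varphi_t=-\varphi_{-t}$. Thus $u_t=1$.

Let $\mathcal Q_t=(\mathrm{id}\otimes\hat\chi_t)(\check R_{12}'\check R_{12}^{-1})$. By (2.12) and translation invariance, as $t'\to t$,
$$\omega(\Gamma_t\Gamma_{t'}^*)=c(t)\overline{c(t')}\left(\omega(\Gamma_t\Gamma_{t'}^*)+(t-t')\,\omega(\mathcal Q_t)+o(t-t')\right).$$
Hence $c'/c=-\omega(\mathcal Q_t)$. On the ring, the argument leading to (2.7) shows that $\mathsf T'\mathsf T^{-1}$ is the sum of the $N$ translates of $\mathcal Q_t$, up to $O(N\varrho^N)$. Its expectation in $\psi_N$ is exponentially small, by the proof of Proposition 2.2. Thus $\omega(\mathcal Q_t)=0$ and $c=1$.

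*Step 3: integrality.* We have $\check R(2K)=\sigma^3\otimes\sigma^3$, so $\Gamma_{2K}$ is proportional to $\sigma_1^3$. Since $\Gamma_{2K}=\rho^{-\mathrm iK/\lambda}\operatorname{sh}(\rho^{\mathrm iK/\lambda})$, the operator $\rho^{-\mathrm iK/\lambda}$ implements the parity. Its square is a scalar. This proves the statement on $D$ and the second relation in (2.9).

*Step 4: crossing.* The definition of $\Phi$ implies $U^*Y=\sum_\epsilon\Phi_\epsilon Y\Psi_\epsilon$ for some bounded operators $\Psi_\epsilon$. From $U\Omega=\Omega$, we get $\Phi_\epsilon\rho^{1/2}=\rho^{1/2}\Psi_\epsilon^*$. Thus $\Phi_\epsilon[1/x]=\Psi_\epsilon^*$ is bounded. Interpolation gives the claims on the annulus, and (2.8) extends to it.

By the second relation in (2.11), $\Psi_\epsilon$ is a linear combination of $\Phi_\uparrow$ and $\Phi_\downarrow$. By parity, $\Psi_\epsilon=c_\epsilon\Phi_\epsilon$, where $|c_\epsilon|=1$ because $U$ is unitary. Then $\Phi_\epsilon[1]\Phi_{\epsilon'}[1/x]=\bar c_\epsilon\delta_{\epsilon\epsilon'}$. By (2.8), this vector lies in the range of $\check R(\eta)$, which is spanned by $|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle$. Hence $c_\uparrow=c_\downarrow$, and we absorb this number into the phase of $\Phi$. This proves (2.9) and (2.10). The last statement follows by conjugating the observables of site $1$ with powers of $U^*$. ∎

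## 3 The boundary state

We show that the vertex operators act by matrices that are rational in $x$ and $p$. It will then suffice to work in an open set of parameters. There, we construct a boundary state and derive a difference equation for its overlaps.

### 3.1 Modes

Let $\mathcal H_n$ be the eigenspace of $D$ with eigenvalue $n$, which we call the level. We write $\Phi_\uparrow[\zeta]+\Phi_\downarrow[\zeta]=\sum_{n\in\mathbb Z}\phi_n\zeta^n$. Then $\phi_n$ raises the level by $n$, and $\phi_n^*=x^n\phi_{-n}$. Define
$$E^\pm[\zeta_1,\zeta_2]=\Phi_\uparrow[\zeta_1]\Phi_\uparrow[\zeta_2]\pm\Phi_\downarrow[\zeta_1]\Phi_\downarrow[\zeta_2],\qquad O^\pm[\zeta_1,\zeta_2]=\Phi_\uparrow[\zeta_1]\Phi_\downarrow[\zeta_2]\pm\Phi_\downarrow[\zeta_1]\Phi_\uparrow[\zeta_2].$$
By (2.8), these equal their versions with exchanged arguments, multiplied by the respective eigenvalues (2.3) at $\zeta_1/\zeta_2$. The spanning set in the next lemma was proposed in [15].

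**Lemma 3.1.** *The space $\mathcal H_0$ is spanned by one unit vector $|0\rangle$, and we may assume that $\phi_0|0\rangle=\mathsf e(x)^{1/2}|0\rangle$. The vectors*
$$\phi_{n_1}\cdots\phi_{n_l}|0\rangle,\qquad n_1>\dots>n_l\geqslant1,\tag{3.1}$$
*span all the spaces $\mathcal H_n$. After dividing each $\phi_n$ by $\mathsf e(x)^{1/2}$, their Gram matrix and the action of the modes on them are given by rational functions of $x,p$, regular for $0<x<1$, $0\leqslant p<1$. The dimension of $\mathcal H_n$ does not depend on the parameters, and the sign in (2.9) is $+$.*

*Proof.* By (2.3), the series
$$\mathsf e(\zeta_2/\zeta_1)E^+=\sum_{m,n\in\mathbb Z}E_{m,n}\zeta_1^m\zeta_2^n,\qquad\zeta_2\,\mathsf o(\zeta_2/\zeta_1)O^+=\sum_{m,n\in\mathbb Z}O_{m,n}\zeta_1^m\zeta_2^{n+1}$$
are symmetric in $\zeta_1,\zeta_2$. Here $m+n$ is even in the first sum and odd in the second. Each coefficient is $\phi_m\phi_n$ plus a combination of the $\phi_{m+j}\phi_{n-j}$ with $j\geqslant1$. We have $E_{m,n}=E_{n,m}$ and $O_{m,n}=O_{n+1,m-1}$. Moreover, $E^+[\zeta/x,\zeta]=\Phi[\zeta]^*\Phi[\zeta]=1$ for $|\zeta|=1$ gives
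$$E_{n,n}+\sum_{j\geqslant1}(x^j+x^{-j})E_{n+j,n-j}=\mathsf e(x)\delta_{n,0}.$$
So every product $\phi_m\phi_n$ with $m\leqslant n$ is a combination of a constant and of products with a smaller right index. On $\mathcal H_0$, we find $\phi_0^2=\mathsf e(x)$.

Choose an eigenvector $|0\rangle\in\mathcal H_0$ of $\phi_0$, and change the sign of $\Phi$ if necessary. The rewriting rule shortens a monomial applied to $|0\rangle$, or lowers one of its intermediate levels. Hence it terminates in a combination of the vectors (3.1), with coefficients of the stated form. The closed span of these vectors is invariant under $\Phi_\epsilon$ and $\Phi_\epsilon^*$, which generate $\mathcal A_R$. By irreducibility, it is $\mathcal H_R$.

The ordered eigenvalues of $\rho$ are positive and continuous along any path of parameters. Their ratios are integer powers of $x^2$, so the multiplicities are constant.

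Finally, $|\langle0|\Phi_\epsilon|0\rangle|^2$ is non-zero for exactly one $\epsilon$, namely the component with even modes. It is the expectation of $|\epsilon\rangle\langle\epsilon|_1\operatorname{sh}(|0\rangle\langle0|)$ in $|0\rangle$. This is continuous in the parameters, because $\operatorname{sh}(\rho)=1\otimes\operatorname{tr}_1\rho$. Near $\mu=\nu=0$, it is non-zero for $\epsilon={\uparrow}$. ∎

### 3.2 The reflection relation

We adapt the boundary formalism of [5], which was applied to the XYZ chain in [16]. Let $\mathsf K=\operatorname{diag}(\mathsf k_\uparrow,\mathsf k_\downarrow)$, where
$$\mathsf k_\uparrow=\frac{G(z)}{G(1/z)},\qquad\frac{\mathsf k_\downarrow}{\mathsf k_\uparrow}=\frac{g_3(t)-\mathrm ih}{g_3(t)+\mathrm ih}=\frac{\operatorname{sn}(\beta-t)}{\operatorname{sn}(\beta+t)}=\frac1z\exp\left(-\sum_n\frac{\varpi_n(z^n-z^{-n})}{n(1+Q)}\right).$$
Here $G(z)=\exp\sum_n\gamma_nz^n/n$, with $\gamma_n=C_n\varpi_n-S_n$ and
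$$C_n=\frac{X^2(1-P^2)}{(1+X^2)(1-Q^2)},\qquad S_n=\theta_n\frac{2X^2(1-P)(X+P)}{(1+X)(1+X^2)(1-Q)}.$$
The matrix $\mathsf K$ is unitary for real $t$. For $h>0$, it is analytic on $1\leqslant|\zeta|\leqslant1/x$. It solves the reflection equation [17], which reduces to (2.5). Locating zeros and poles, we find
$$1+\frac{\mathsf k_\downarrow}{\mathsf k_\uparrow}=\text{const}\cdot\exp\sum_n\frac{A_n}n(Qz^n+z^{-n}),\qquad A_n=\frac{\varpi_n}{1-Q^2}-\frac{(-1)^n}{1-Q}.\tag{3.2}$$

The transfer matrix of the half chain is
$$\mathcal T(t)=\sum_\epsilon\mathsf k_\epsilon(t)\,\Phi_\epsilon(-\eta-t)\Phi_\epsilon(t),\qquad-\lambda\leqslant\operatorname{Im}t\leqslant0.$$
For real $t$, it is the unitary operator $\Phi(-t)^*\mathsf K(t)\Phi(t)=\Gamma_{-t}\mathsf K_1(t)\Gamma_t^*$. These operators commute, by (2.8) and the reflection equation. Moreover,
$$\mathcal T(-\eta-t)=\mathcal T(t).$$
To see this, write $2\mathcal T=\sum_\pm(\mathsf k_\uparrow\pm\mathsf k_\downarrow)E^\pm$ and exchange the arguments of $E^\pm$. By (3.2), the condition for the upper sign is the identity $(1+X^2)\gamma_n=(X^2-Q)A_n+Xe_n$. The condition for the lower sign then follows from (2.5).

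The maximum principle now gives $\|\mathcal T(t)\|\leqslant1$ for $h>0$. By continuity, this also holds for $h=0$ and $\operatorname{Im}t>-\lambda$.

We look for a vector $B$ with $\mathcal T(t)B=B$. Equivalently,
$$\mathsf K(t)\Phi(t)B=\Phi(-t)B\qquad(t\in\mathbb R).\tag{3.3}$$
Let $G_\downarrow(z)=G(z)\exp\left(-\sum_n\frac{\varpi_nz^n}{n(1+Q)}\right)$. In terms of modes, (3.3) says that, at each level,
$$\frac{\Phi_\uparrow[\zeta]B}{G(1/z)}\quad\text{and}\quad\frac{\Phi_\downarrow[\zeta]B}{\zeta\,G_\downarrow(1/z)}\quad\text{are Laurent polynomials invariant under }\zeta\mapsto1/\zeta.\tag{3.4}$$
(For $h=0$, note that an odd invariant Laurent polynomial is divisible by $\zeta+1/\zeta$.)

These relations express $\phi_{-n}B$, for $n\geqslant1$, through the $\phi_mB$ with $m>-n$ and $m\equiv n$ modulo $2$. By Lemma 3.1, they determine $B$ recursively from $\langle0|B\rangle$, which we set to $1$. The component $B_n\in\mathcal H_n$ vanishes for odd $n$, and is a polynomial in $\varpi_1$ for even $n$.

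Let $\mathcal U$ be the set of parameters with $0<2x<p<p_*$ and $x/2<r<2x$.

**Proposition 3.2.** *If $p_*$ is small enough, then (3.3) has a solution $B\in\mathcal H_R$ with $\langle0|B\rangle=1$ for all parameters in $\mathcal U$.*

*Proof.* The operators $\hat\Phi_\epsilon=\Phi_\epsilon(-\eta/2)$ are self-adjoint. Let $v,v'$ be unit vectors with $v\perp|0\rangle$. We evaluate (2.10) at $t=\eta/2$ between $|v'\rangle\langle v'|$ and $|v\rangle\langle v|$. Proposition 2.3 gives
$$\sum_\epsilon|\langle v'|\hat\Phi_\epsilon|v\rangle|^2\leqslant\varrho_0+x.$$
As $p_*\to0$, we therefore have $\hat\Phi_\uparrow\to|0\rangle\langle0|$ and $\hat\Phi_\downarrow\to0$ in norm. Also, $\mathsf k_\uparrow\to1$ on the real line and at $-\eta/2$, while $\mathsf k_\downarrow(-\eta/2)$ stays bounded. Hence $\mathcal T(-\eta/2)\to|0\rangle\langle0|$. This operator has a simple isolated eigenvalue, with an eigenvector $B$ close to $|0\rangle$.

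By commutativity, $\mathcal T(t)B=\Lambda(t)B$ for all $t$. For real $t$, this gives
$$\mathsf k_\uparrow(t)\langle0|\Phi_\uparrow(t)|B\rangle=\Lambda(t)\langle0|\Phi_\uparrow(-t)|B\rangle.$$
Both matrix elements are uniformly close to $1$, because $\Phi_\uparrow(t)^*$ is an isometry and $\langle0|\Phi_\uparrow|0\rangle\to1$. So $\Lambda$ is close to $1$ on both edges of the strip, and has no zeros inside. It has modulus one on the edges. Hence $\Lambda=\Lambda(0)=1$. ∎

### 3.3 The dependence on the boundary fields

Let $B(r)$ and $B(r')$ be two boundary states. The wedge partition function is
$$Z(r,r';w)=\langle B(r')|y^D|B(r)\rangle,\qquad w=x^2y^2 .$$
Our aim is to show that it equals $\bar Z$, defined by
$$\ln\bar Z=\sum_n\frac1{n(1-w^{2n})}\left(\frac{\varpi_n\varpi_n'}{\mathcal D_n}\,w^n+\frac{X^2}{1+X^4}\left(1-\frac{\varpi_n^2+\varpi_n'^2}{\mathcal D_n}\right)w^{2n}\right).\tag{3.5}$$
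Primes indicate that $r$ is replaced by $r'$.

**Proposition 3.3.** *On $\mathcal U$, the ratio $\mathcal C(w)=Z/\bar Z$ does not depend on $r$ and $r'$.*

*Proof. Step 1: a shift of $r$.* Let $\iota r=x^2/r$. Relations (2.8) and (3.3) give, for real $t,t_0$,
$$(1\otimes\Phi(-t))\Phi(-t_0)B=\check R(t_0-t)\mathsf K_1(t)\check R(-t_0-t)\,(1\otimes\Phi(t))\Phi(-t_0)B.$$
We replace $\Phi(-t_0)B$ by $\mathsf K(t_0)\Phi(t_0)B$ and continue to $t_0=\beta$, where $\mathsf k_\downarrow$ vanishes. Projecting the first spin onto $\uparrow$, we see that $\Phi_\uparrow(\beta)B$ satisfies (3.3) with a new diagonal matrix. Using $\mathsf k_\downarrow/\mathsf k_\uparrow=-\mathsf b(\beta-t)/\mathsf b(-\beta-t)$ and unitarity, we find its entries:
$$\tilde{\mathsf k}_\uparrow=\mathsf k_\uparrow\frac{\kappa(t-\beta)}{\kappa(-t-\beta)},\qquad\frac{\tilde{\mathsf k}_\downarrow}{\tilde{\mathsf k}_\uparrow}=\frac{\operatorname{sn}(\eta+\beta+t)}{\operatorname{sn}(\eta+\beta-t)}.$$
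By (2.1), this is the matrix $\mathsf K$ for the parameter $\iota r$. Uniqueness and (3.4) give
$$\Phi_\uparrow[r^{-1/2}]\,B(r)=\mathsf e(x)^{1/2}\,G(r)\,B(\iota r).\tag{3.6}$$

*Step 2: a one-point function.* For $0<y\leqslant1$, the function $\mathcal G(z)=\langle B(r')|y^D\Phi_\uparrow[\zeta]|B(r)\rangle$ is analytic on $1<|z|<1/w$ and continuous up to the boundary. Let $\tilde G$ be the function $G$ for the parameter $r'$. By (3.3) and (2.9), $\mathcal G(z)/G(1/z)$ is invariant under $z\mapsto1/z$, and $\mathcal G(z)/\tilde G(wz)$ is invariant under $wz\mapsto1/(wz)$. The function
$$\exp\sum_n\frac{(\gamma_n'w^n+\gamma_nw^{2n})z^n+(\gamma_n+\gamma_n'w^n)z^{-n}}{n(1-w^{2n})}$$
has the same properties and no zeros. The ratio of the two functions extends to an elliptic function without poles, so it is constant.

We evaluate $\mathcal G$ at $z=1/r$ and at $z=r'/w$, using (3.6) and its adjoint. With $\mathsf r_n=r^n+r^{-n}$, we obtain
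$$\ln\frac{Z(\iota r,r')}{Z(r,\iota r')}=\sum_n\frac{(\gamma_n'\mathsf r_n-\gamma_n\mathsf r_n')w^n+(\gamma_n\mathsf r_n-\gamma_n'\mathsf r_n')w^{2n}}{n(1-w^{2n})}.\tag{3.7}$$

*Step 3: comparison.* The function $\bar Z$ satisfies (3.7), too. This follows from the two rational identities
$$\frac{\varpi_n(\iota r)\,\varpi_n(r')-\varpi_n(r)\,\varpi_n(\iota r')}{\mathcal D_n}=C_n(\varpi_n'\mathsf r_n-\varpi_n\mathsf r_n'),$$
$$\frac{X^2}{1+X^4}\,\frac{\varpi_n(r)^2-\varpi_n(\iota r)^2}{\mathcal D_n}=C_n(\varpi_n\mathsf r_n-1-Q)-\tfrac12S_{2n}\mathsf r_{2n}.$$
Each Taylor coefficient of $Z/\bar Z$ in $w$ is a Laurent polynomial in $r,r'$. It is invariant under $r\mapsto q/r$, under $r'\mapsto q/r'$, and under $(r,r')\mapsto(\iota r,\iota r')$. These maps generate $r\mapsto p^4r$ and $r'\mapsto p^4r'$. Hence the coefficient is constant. ∎

## 4 The deformed Virasoro algebra

It remains to show that $\mathcal C=1$. We first express $Z$ through a single current with a scalar exchange relation. We then evaluate this expression with free fields.

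### 4.1 The current

The deformed Virasoro algebra was introduced in [18]. Jimbo and Shiraishi [19] proposed to build its twisted version from elliptic vertex operators. We prove the relations that we need, together with a boundary relation. Throughout this subsection, the parameters lie in $\mathcal U$.

Matrix elements of $\Phi[\zeta_1]\cdots\Phi[\zeta_l]$ between vectors of finite level are analytic when $|\zeta_j/\zeta_i|<1/x$ for all $i<j$. Indeed, such a product consists of bounded vertex operators separated by contractions of the form $y^D$. By (2.8), the matrix elements continue meromorphically. The right-hand vector may also be $B$, provided that all $|\zeta_j|\geqslant1$.

Set $\upsilon=(x^2p)^{-1/2}$ and
$$T(\zeta)=\sum_{\epsilon,\epsilon'}\sigma^2_{\epsilon\epsilon'}\,\Phi_\epsilon[\upsilon\zeta]\,\Phi_{\epsilon'}[\zeta/\upsilon]=\sum_{m\text{ odd}}T_m\zeta^{-m},$$
where $m$ runs over all odd integers. The mode $T_m$ lowers the level by $m$, and $T_{-m}^*=x^mT_m$ by (2.9). We also define
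$$f(z)=\exp\sum_n\frac{f_n}nz^n,\qquad f_n=\frac{(1-Q)(1-P^{-2})}{1+X^2},$$
$$G_T(z)=(1-z)\exp\sum_n\frac{\tau_n}nz^n,\qquad\tau_n=\frac{\varpi_n/P+2\theta_nXf_{n/2}}{1+X^2}.$$

**Proposition 4.1.** *There is a constant $c_0\neq0$ such that*
$$f(z_2/z_1)T(\zeta_1)T(\zeta_2)-f(z_1/z_2)T(\zeta_2)T(\zeta_1)=c_0\sum_{m\text{ odd}}(x^m-x^{-m})(\zeta_2/\zeta_1)^m.\tag{4.1}$$
*Moreover, at each level,*
$$T(\zeta)B/G_T(1/z)\quad\text{is a Laurent polynomial invariant under }\zeta\mapsto1/\zeta.\tag{4.2}$$

*Proof. Step 1: exchange.* The quasi-periodicity of $\operatorname{sn}$ and (2.1) give
$$R(t+\mathrm iK')=\mathsf m(z)\,\sigma_1^2R(t)\sigma_1^2,\qquad\mathsf m(z)=\frac{\kappa(t)}{\mathsf d(t)\kappa(t+\mathrm iK')}=\frac{\Theta(p^2z)\Theta(x^2z)}{p\,\Theta(z)\Theta(qz)},\tag{4.3}$$
where $\Theta(z)=\prod_{j\geqslant0}(1-x^{4j}z)(1-x^{4j+4}/z)$.

The two factors of $T$ have arguments of the form $t'-\eta$ and $t'+\mathrm iK'$. Moving $\Phi(t)$ through them from right to left produces two $R$-matrices. By (4.3), (2.2) and unitarity, they cancel up to the scalar $\mathsf m(\mathrm e^{\mathrm i\pi(t'-t)/K})$. Applying this twice, with $z=z_1/z_2$, we find
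$$T(\zeta_1)T(\zeta_2)=\mathsf m(x^2z)\,\mathsf m(z/q)\,T(\zeta_2)T(\zeta_1),\qquad\mathsf m(x^2z)\,\mathsf m(z/q)=\frac{f(z)}{f(1/z)}.$$
Hence the matrix elements of $f(z_2/z_1)T(\zeta_1)T(\zeta_2)$ are symmetric meromorphic functions.

*Step 2: poles.* Let $u=z_2/z_1$. The product $T(\zeta_1)T(\zeta_2)$ is analytic for $0<|u|<q$. For $q\leqslant|u|\leqslant1$, we exchange the two middle vertex operators. The resulting product is analytic, so all poles come from $\check R[x^2p\,\zeta_1/\zeta_2]$.

Since $x<p$, formula (2.1) shows that this matrix has only two poles there, at $u=x^2$ and $u=p^2$, and both are simple. It vanishes at $u=1$, where $\kappa$ has a double pole and the weights have at most simple poles. In the closed unit disc, $f$ has a simple zero at $p^2$, a simple pole at $1$, and no other zeros or poles. So the symmetric function of Step 1 has only simple poles, at $u=x^{\pm2}$.

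At $\zeta_2=x\zeta_1$, formula (4.3) with $t=0$ shows that the residue of $R$ is a non-zero multiple of the permutation conjugated by $\sigma_1^2$. The three-fold contraction with this residue and the two matrices $\sigma^2$ turns the four vertex operators into two factors of the form $E^+[\zeta/x,\zeta]=1$. Hence the residue of $T(\zeta_1)T(\zeta_2)$ is a non-zero scalar. The difference between the expansions at $u=0$ and $u=\infty$ is then (4.1).

*Step 3: the boundary.* We have $T(\zeta)=-\mathrm iO^-[\upsilon\zeta,\zeta/\upsilon]$. Applying (3.3) to the right factor gives
$$T(\zeta)B=-\frac{\mathrm i}2\sum_\pm(\mathsf k_\downarrow\pm\mathsf k_\uparrow)[\upsilon/\zeta]\;O^\mp[\upsilon\zeta,\upsilon/\zeta]\,B.$$
On $\mathcal U$, the matrix $\mathsf K[\zeta]$ is analytic for $1\leqslant|\zeta|\leqslant\upsilon$. Hence $T(\zeta)B$ is analytic for $|\zeta|\geqslant1$.

We now exchange the arguments of $O^\mp$. By (2.5), both terms acquire the same factor. Thus
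$$T(\zeta)B=\frac{(\mathsf k_\uparrow+\mathsf k_\downarrow)[\upsilon/\zeta]}{(\mathsf k_\uparrow+\mathsf k_\downarrow)[\upsilon\zeta]}\;z\,\frac{\mathsf o(-z)}{\mathsf o(-1/z)}\;T(1/\zeta)B.$$
The prefactor equals $G_T(1/z)/G_T(z)$. This follows from (3.2) and the rational identity
$$(-1)^no_n-\frac{\gamma_n+QA_n}{X^2P}+X^2P(A_n-\gamma_n)=2\theta_n-\tau_n,$$
which is checked separately for even and odd $n$.

For $|z|\geqslant1$, the only zero of $G_T(1/z)$ is a simple one at $z=1$. A function invariant under $\zeta\mapsto1/\zeta$ cannot have a simple pole at $\zeta=\pm1$. This proves (4.2). ∎

Relation (4.1) rewrites $T_mT_n$, for $m>n$, in terms of a constant and of products with a larger right index. So the submodule generated by any vector annihilated by the positive modes is spanned by the ordered monomials $T_{m_1}\cdots T_{m_l}$ with $m_1\leqslant\dots\leqslant m_l<0$. Their Gram matrix $\mathsf G_n$ at level $n$, for the bilinear form with $T_m^{\mathrm t}=T_{-m}$, is rational in $x,p,c_0$.

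Likewise, (4.2) determines recursively the vector $\mathbf b_n(r)$ of pairings between a normalised boundary state and these monomials. It vanishes for odd $n$. Whenever the matrices $\mathsf G_n$ are invertible, we set
$$Z_{\mathrm{Vir}}(r,r';w)=\sum_{n\geqslant0}w^n\,\mathbf b_{2n}(r')^{\mathrm t}\,\mathsf G_{2n}^{-1}\,\mathbf b_{2n}(r).$$
Its coefficients are rational in $x,p,r,r'$. They do not depend on $c_0$, which can be changed by rescaling $T$.

### 4.2 Free fields

We evaluate $Z_{\mathrm{Vir}}$ on the surface $rr'=p^2w$. The realisation below plays the role of the vertex–face correspondence in [20], but it needs no screening operators.

As we are proving identities between rational functions, we are free to choose the field. We take $\mathbb K=\mathbb C((x^{1/2}))$, with its non-archimedean absolute value, and $p=\mathsf p\,x^{-1/2}$ with $\mathsf p\in\mathbb C$ transcendental. This embeds $\mathbb Q(x,p)$ into $\mathbb K$. Congruences are modulo $x^{1/2}$. In particular, $f_n\equiv1$.

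**Proposition 4.2.** *The matrices $\mathsf G_n$ are invertible over $\mathbb Q(x,p,c_0)$. For non-zero $s,s'\in\mathbb K$ with $|s|,|s'|\leqslant|x|^2$, the series $Z_{\mathrm{Vir}}(ps,ps';w)$ converges at $w=ss'$, and*
$$Z_{\mathrm{Vir}}(ps,ps';ss')\simeq\exp\sum_n\frac{w^{2n}}{2n(1-w^{2n})}\left(1+\frac{f_n^2(1-X^4)^2}{f_{2n}(1+X^4)^2}\right).\tag{4.4}$$
*Here $\simeq$ denotes equality up to a non-zero factor of the form $\mathcal N_1(s)\mathcal N_2(s')$.*

*Proof. Step 1: the Fock space.* Let $[\alpha_n,\alpha_{-n}]=nf_n$, and let $\mathcal V=\mathbb K[\alpha_{-1},\alpha_{-2},\dots]$, where $\alpha_{-n}$ has degree $n$. We equip $\mathcal V$ with the bilinear form given by $(1,1)=1$ and $\alpha_n^{\mathrm t}=\alpha_{-n}$. Let $\hat{\mathcal V}$ be its completion for the maximum norm of the coefficients. The modes of
$$V^\pm(z)=\exp\left(\pm\sum_n\frac{\alpha_{-n}z^n}n\right)\exp\left(\mp\sum_n\frac{\alpha_nz^{-n}}n\right)=\sum_{j\in\mathbb Z}V_j^\pm z^{-j}$$
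have norm at most $1$. We set
$$T(\zeta)=\zeta^{-1}V^+(z/x)+\zeta\,V^-(xz).$$
Then $T_m^{\mathrm t}=T_{-m}$. As in [18], normal ordering and the identity
$$f(u)f(x^2u)=\frac{(1-qu)(1-u/p^2)}{(1-u)(1-x^2u)}$$
show that $T$ satisfies (4.1), with a non-zero constant.

*Step 2: a highest-weight vector.* For $j\geqslant1$, let
$$\mathsf A_j=x^jT_{1-2j}=V^+_{-j}+x^{2j-1}V^-_{1-j}.$$
For a partition $\mathbf j=(j_1\geqslant j_2\geqslant\cdots)$, let $\mathsf A_{\mathbf j}=\mathsf A_{j_1}\mathsf A_{j_2}\cdots$. The operator $\mathsf A_j$ is congruent to Bernstein's operator. Hence $\mathsf A_{\mathbf j}1$ is congruent to the Schur function of $\mathbf j$, with the $\alpha_{-n}$ as power sums [21, I.5, Example 29].

The vector $\mathsf A_{\mathbf j}1$ has degree at most $|\mathbf j|$, and its component of degree $|\mathbf j|-i$ is divisible by $x^i$. So these vectors form a basis of $\mathcal V$. Moreover, the coefficient $\ell(v)$ of the empty partition satisfies $|\ell(v)|\leqslant|x|^i\|v\|$ for $v$ of degree $i$. Thus $\ell=(v_0,\cdot)$ for a vector $v_0\in\hat{\mathcal V}$ with $v_0\equiv1$.

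For $m>0$, we have $T_m1=\delta_{m,1}$. Together with (4.1), this reduces any monomial applied to $1$ to ordered monomials in the negative modes. The reduction terminates, because $T_m$ lowers the degree by at least $(m-1)/2$. If the leftmost mode is negative, it stays negative at every step, so no multiple of $1$ appears. Hence $\ell\circ T_{-m}=0$, that is, $T_mv_0=0$ for $m>0$.

The vectors $\mathsf A_{\mathbf j}v_0$ are also congruent to the Schur functions. Hence they form a topological basis of $\hat{\mathcal V}$, and their Gram matrix is congruent to the identity. This proves that each $\mathsf G_n$ is invertible. It also identifies $\hat{\mathcal V}$ with a completion of the highest-weight module generated by $v_0$.

*Step 3: the boundary state.* Let $r=ps$, so that $\varpi_n/P=s^n+X^2s^{-n}$. Define
$$B_{\mathcal V}(s)=\exp\sum_n\frac{\frac12s^{2n}\alpha_{-n}^2+b_n\alpha_{-n}}{nf_n}\;\in\hat{\mathcal V},\qquad b_n=\frac{X(s^{2n}-1)-\theta_nf_{n/2}(1-X^2)s^n}{1+X^2}.$$
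The annihilation parts of $V^\pm$ act on it as translations. Setting $\mathcal E(z)=\exp\sum_n\frac{s^n\alpha_{-n}}n(X^{-1}z^n-Xz^{-n})$, we obtain
$$\frac{\sqrt s\,T(\sqrt s\,\zeta)B_{\mathcal V}(s)}{G_T(1/z)}=\left(\frac1\zeta\,\frac{1-s/z}{1-1/z}\,\mathcal E(z)+\zeta\,\frac{s-1/z}{1-1/z}\,\mathcal E(1/z)\right)B_{\mathcal V}(s).$$
The right-hand side is invariant under $\zeta\mapsto1/\zeta$, so its poles at $\zeta=\pm1$ cancel. This is (4.2) for a boundary state whose component of level $2n$ is multiplied by $s^n$.

Each resulting relation between the modes converges in operator norm, because $|\tau_ns^n|\leqslant|x|^{2n}$ and $\|T_{1-2j}\|\leqslant|x|^{-j}$. We may therefore pair it with the vectors $\mathsf A_{\mathbf j}v_0$. By the recursion, the pairings of $B_{\mathcal V}(s)$ with the monomials of level $2n$ are $\ell(B_{\mathcal V}(s))\,s^n\,\mathbf b_{2n}(ps)$, and those of odd level vanish. Since $\ell(B_{\mathcal V}(s))\equiv1$, expanding in the basis gives
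$$(B_{\mathcal V}(s'),B_{\mathcal V}(s))\simeq Z_{\mathrm{Vir}}(ps,ps';ss').$$

*Step 4: the Gaussian overlap.* With $w=ss'$, the left-hand side equals
$$\prod_n(1-w^{2n})^{-1/2}\;\exp\sum_n\frac{b_nb_n'+\frac12(b_n^2s'^{2n}+b_n'^2s^{2n})}{nf_n(1-w^{2n})}.$$
We insert the values of $b_n,b_n'$. In the numerator, the terms of degree $0$ and $1$ in $f_{n/2}$ add up to $1-w^{2n}$ times a sum of a function of $s$ and a function of $s'$. The remaining term is $\theta_nf_{n/2}^2(1-X^2)^2(w^n+w^{2n})/(1+X^2)^2$. This gives (4.4). ∎

### 4.3 The overlap

**Theorem 4.3.** *For all $0<x<1$, $0\leqslant p<1$ and $h,h'\geqslant0$, the following statements hold.*

- *The equation (3.3) has a unique solution $B\in\mathcal H_R$ with $\langle0|B\rangle=1$.*
- *We have $Z=\bar Z$ for $|w|<1$.*
- *We have $\operatorname{tr}y^D=\prod_n(1+y^n)$.*

*Proof.* Take a generic point of $\mathcal U$. By Propositions 4.1 and 4.2, the ordered monomials in the $T_m$, applied to $|0\rangle$, are linearly independent. At level $n$, they are labelled by the partitions of $n$ into odd parts. By Euler's identity, there are as many of these as there are vectors (3.1). Hence both families are bases. By Lemma 3.1, the vectors (3.1) are then a basis for all parameters. This gives the trace, in agreement with the spectrum used in [22].

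Since $T_{-m}^*=x^mT_m$, the scalar product on $\mathcal H_n$ has the Gram matrix $x^n\mathsf G_n$. Hence $Z=Z_{\mathrm{Vir}}$ at generic points of $\mathcal U$. By Proposition 3.3, we have $Z_{\mathrm{Vir}}=\mathcal C(w)\bar Z$, where the coefficients of $\mathcal C$ lie in $\mathbb Q(x,p)$.

We now work over $\mathbb K$ and set $r=ps$, $r'=ps'$, $w=ss'$. The series $\bar Z^{\pm1}$ converge there. Substitution into (3.5) gives
$$\bar Z\simeq\exp\sum_n\frac{w^{2n}}{n(1-w^{2n})}\left(\frac{X^2}{1+X^4}+\frac{P^2(1-X^4)^2}{(1+X^4)\mathcal D_n}\right).$$
This agrees with (4.4) term by term, because $(1-Q)(1-P^2)=(1+Q)(1+P^2)-2P^2(1+X^2)$. Thus $\mathcal C$ converges near $0$, and $\mathcal C(ss')\simeq1$. Consequently,
$$\mathcal C(ss')\,\mathcal C(s_0s_0')=\mathcal C(ss_0')\,\mathcal C(s_0s').$$
Letting $s_0\to0$ and using $\mathcal C(0)=1$, we conclude that $\mathcal C=1$.

For general parameters, we define the components $B_n$ by the recursion of Section 3.2. In the basis (3.1), the relations (3.4) and the equality $Z=\bar Z$ are identities between polynomials in $\varpi_1,\varpi_1'$. Their coefficients are rational in $x,p$ and regular for $0<x<1$, $0\leqslant p<1$. They hold on $\mathcal U$, and hence everywhere.

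The series (3.5) converges for $|w|<1$. In particular, $\sum_n\|B_n\|^2=\bar Z(r,r;x^2)$ is finite. So $B\in\mathcal H_R$, and (3.4) implies (3.3). ∎

*Proof of Theorem 1.1.* Let $A$ be local and $v=AB$. For real $t$, we have $\mathcal T(t)v=A_tB$, where
$$A_t=\hat\chi_{-t}\left(\mathsf K_1(t)\,\hat\chi_t^{-1}(A)\,\mathsf K_1(t)^{-1}\right).$$
Since $L(t)=O(t)$, the operator $A_t$ is analytic near $t=0$. Its derivative there is $-2\mathrm i[H_R,A]$.

The function $\operatorname{Re}\langle v|1-\mathcal T(t)|v\rangle$ is harmonic and non-negative in the strip $-\lambda<\operatorname{Im}t<0$. It vanishes at $t=0$, with inward derivative $2\langle B|A^*[H_R,A]|B\rangle$. Hopf's lemma gives a constant $C$, independent of $A$, such that
$$0\leqslant\langle v|1-\mathcal T(-\eta/2)|v\rangle\leqslant C\,\langle B|A^*[H_R,A]|B\rangle.\tag{4.5}$$
So $B/\|B\|$ is a ground-state vector.

It follows that the dynamics is implemented by a self-adjoint operator $\mathsf H\geqslant0$ with $\mathsf HB=0$, for which the vectors $AB$ form a core [23, Sections 5.3.3 and 6.2.1]. By irreducibility, any other ground-state vector $B_1$ lies in its kernel. Then (4.5) and the maximum principle give $\mathcal T(t)B_1=B_1$. Hence $B_1$ solves (3.3) and is proportional to $B$.

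The terms of $H_R$ are real symmetric matrices. By Proposition 2.4, the vector $B_L\otimes B_R$ is therefore identified with $|B\rangle\langle B|/\|B\|^2$, and
$$\langle\Omega|B_L\otimes B_R\rangle=\frac{\langle B|\rho^{1/2}|B\rangle}{\langle B|B\rangle}=\frac{Z(r,r;x^4)}{Z(r,r;x^2)}\prod_n(1+x^{2n})^{-1/2}.$$
We insert (3.5) and use $\sum_n\ln(1+x^{2n})=\sum_n\frac{X^2}{n(1-X^4)}$. This yields
$$\mathcal F=\sum_n\frac1n\left(\frac{X^2}{1-X^4}+\frac{2X^6}{(1+X^4)(1-X^8)}+\frac{2X^2(1-X^2)(1-X^6)}{(1+X^4)(1-X^8)}\,\frac{\varpi_n^2}{\mathcal D_n}\right),$$
which is (1.1). ∎

## 5 The asymptotic series

We now extract the near-critical behaviour from (1.1) and discuss its interpretation.

### 5.1 The logarithmic bipartite fidelity

*Proof of Theorem 1.2.* Define
$$\varphi_0(u)=\frac1{2\sinh u}+\frac1{2\cosh u\,\sinh2u}-\frac3{4u},\qquad\varphi_1(u)=\frac{2\sinh\frac u2\,\sinh\frac{3u}2}{\cosh u\,\sinh2u}.$$
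Then (1.1) reads
$$\mathcal F=\frac{\pi^2}{8\varepsilon}+\sum_n\frac1n\left(\varphi_0(n\varepsilon)+\varphi_1(n\varepsilon)\frac{\varpi_n^2}{\mathcal D_n}\right).\tag{5.1}$$
We have $0\leqslant\varpi_n^2/\mathcal D_n\leqslant1$ and $|\varphi_i(u)|\leqslant Cu/(1+u^2)$. Comparison with an integral proves (i).

For (ii), write $\beta=K-\mathrm iK'/2-v$. Landen's transformation gives
$$h=\frac{1-k}{\operatorname{dn}\left((1+k)v,\;2\sqrt k/(1+k)\right)}.$$
Hence $\lambda-\gamma/2$, $K'-\pi/2$ and $4v^2-\vartheta^2$ are all $O(1-k)$. Moreover, $1-k$ is of order $\mathrm e^{-2K}$.

The sum in (5.1) equals $\frac\pi K\sum_n\psi(n\pi/K)$, where
$$\psi(u)=\frac1u\left(\varphi_0(\lambda u)+\frac{\varphi_1(\lambda u)\cos^2(vu)}{2\cosh\frac{\lambda u}2\,\cosh\frac{K'u}2\,\cosh\frac{(K'-\lambda)u}2}\right).$$
This function is even, analytic in a fixed strip around the real axis, and $O(u^{-2})$ there. By Poisson summation, the sum equals
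$$\int_0^\infty\psi(u)\,\mathrm du-\frac\pi{2K}\psi(0)+O(\mathrm e^{-cK})$$
for some $c>0$. We have $\varphi_0'(0)=-\frac38$ and $\varphi_1'(0)=\frac34$, so $\psi(0)=0$.

The integral is analytic in $\lambda$, $K'$ and $v^2$. We may therefore replace these by their limits. Finally,
$$\int_0^\infty\varphi_0(u)\frac{\mathrm du}u=\frac34\int_0^\infty\left(\frac1{\sinh u}-\frac1u\right)\frac{\mathrm du}u-\frac14\int_0^\infty\frac{\sinh u}{u\cosh^2u}\,\mathrm du=-\frac34\ln2-\frac{\mathrm G}\pi.$$
Rescaling $u$ by $4$ in the remaining term gives the stated formula. ∎

### 5.2 The prediction of field theory

This subsection is an interpretation and is not used in any proof.

The critical line $k=1$ is the XXZ chain with $\Delta=-\cos\gamma$, which is described by a CFT with $c=1$. As this line is approached, $\xi$ diverges like $(J_3-J_1)^{-\pi/2\gamma}$. The exponent varies continuously with $\gamma$, but the coefficient of $\ln\xi$ in Theorem 1.2 stays equal to $\frac18$. This is Weston's law along the whole critical line $-1<\Delta<1$. By part (i), it also holds for his XXZ chain.

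In the scaling limit, each half of the chain should be described by the boundary sine-Gordon theory [24]. Its bulk coupling is proportional to $J_3-J_1$, and its boundary coupling to $h$. Their dimensionless ratio is
$$\frac h{\sqrt{J_3^2-J_1^2}}=\cosh\vartheta.$$
The field enters the constant term of the LBF only through this ratio, as a description by massive field theory requires. The cancellation $\psi(0)=0$ removes a term of order $1/\ln\xi$, so the further corrections are bounded by a power of $1/\xi$.

## 6 Conclusion

We have proved an exact formula for the LBF of the massive XYZ chain with a longitudinal field at the cut. It establishes the law $\frac18\ln\xi$ for this interacting model and gives the constant term as an explicit scaling function. It follows from the formula (3.5) for a wedge of arbitrary angle with two different boundary fields.

Several questions remain open. First, our LBF is defined with infinite chains. We have not proved that it is the limit of the LBF of finite open chains, nor computed the crossover to the critical regime of [2] when the length is comparable to $\xi$. Second, we have not treated non-diagonal boundary terms, which include those of the supersymmetric open chain. Third, the argument of Section 4 might extend to deformed $W$-algebras, and so give a test of Weston's conjecture for central charges other than one.

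## References

1. J. Dubail and J.-M. Stéphan, *Universal behavior of a bipartite fidelity at quantum criticality*, J. Stat. Mech. (2011) L03002.
2. C. Hagendorf and G. Parez, *On the logarithmic bipartite fidelity of the open XXZ spin chain at $\Delta=-1/2$*, arXiv:2111.15223.
3. R. Weston, *Correlation functions and the boundary qKZ equation in a fractured XXZ chain*, J. Stat. Mech. (2011) P12002.
4. R. Weston, *Exact and scaling form of the bipartite fidelity of the infinite XXZ chain*, arXiv:1203.2326.
5. M. Jimbo, R. Kedem, T. Kojima, H. Konno and T. Miwa, *XXZ chain with a boundary*, Nucl. Phys. B 441 (1995) 437.
6. J. D. Johnson, S. Krinsky and B. M. McCoy, *Vertical-arrow correlation length in the eight-vertex model and the low-lying excitations of the X-Y-Z Hamiltonian*, Phys. Rev. A 8 (1973) 2526.
7. R. J. Baxter, *Exactly solved models in statistical mechanics*, Academic Press (1982).
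8. M. Jimbo, T. Miwa and A. Nakayashiki, *Difference equations for the correlation functions of the eight-vertex model*, J. Phys. A 26 (1993) 2199.
9. *Baxter's formulas for planar critical FK-percolation with $q>4$ and the isotropic antiferroelectric 6-vertex model*, arXiv:2612.13690.
10. D. Kretschmann and R. F. Werner, *Quantum channels with memory*, Phys. Rev. A 72 (2005) 062323.
11. S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, *Automorphic equivalence within gapped phases of quantum lattice systems*, Commun. Math. Phys. 309 (2012) 835.
12. Y. Ogata, *A $\mathbb Z_2$-index of symmetry protected topological phases with time reversal symmetry for quantum spin chains*, Commun. Math. Phys. 374 (2020) 705.
13. H.-J. Borchers, Commun. Math. Phys. 143 (1992) 315; M. Florig, *On Borchers' theorem*, J. Math. Phys. 39 (1998) 3242.
14. M. Niedermaier, *Form factors, thermal states and modular structures*, hep-th/9711146.
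15. O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa and H. Yan, *Notes on highest weight modules of the elliptic algebra $\mathcal A_{q,p}(\widehat{sl}_2)$*, Prog. Theor. Phys. Suppl. 118 (1995) 1.
16. Y. Hara, *Correlation functions of the XYZ model with a boundary*, Nucl. Phys. B 572 (2000) 574.
17. E. K. Sklyanin, *Boundary conditions for integrable quantum systems*, J. Phys. A 21 (1988) 2375.
18. J. Shiraishi, H. Kubo, H. Awata and S. Odake, *A quantum deformation of the Virasoro algebra and the Macdonald symmetric functions*, Lett. Math. Phys. 38 (1996) 33.
19. M. Jimbo and J. Shiraishi, *A coset-type construction for the deformed Virasoro algebra*, Lett. Math. Phys. 43 (1998) 173.
20. M. Lashkevich and Y. Pugai, *Free field construction for correlation functions of the eight-vertex model*, Nucl. Phys. B 516 (1998) 623.
21. I. G. Macdonald, *Symmetric functions and Hall polynomials*, second edition, Oxford University Press (1995).
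22. E. Ercolessi, S. Evangelisti and F. Ravanini, *Exact entanglement entropy of the XYZ model and its sine-Gordon limit*, arXiv:0905.4000.
23. O. Bratteli and D. W. Robinson, *Operator algebras and quantum statistical mechanics 2*, second edition, Springer (1997).
24. S. Ghoshal and A. Zamolodchikov, *Boundary S matrix and boundary state in two-dimensional integrable quantum field theory*, Int. J. Mod. Phys. A 9 (1994) 3841.
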